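\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ann}{\mathbb{A}}
\newcommand{\pd}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}

\title[Finite Inradius Gives Polynomial Decay]{Stabilisation of Waves on Domains of Finite Inradius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L05, 35J05, 47B44, 42B25}
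\keywords{damped wave, boundary stabilisation, polynomial decay, unbounded domain, waveguide, free path}

\begin{abstract}
We show that waves damped on the boundary of a uniformly Lipschitz planar domain decay like $t^{-1/2}$ if and only if the domain does not contain arbitrarily large discs. The exponent is optimal, and no product structure, periodicity or geometric control is assumed. The same rate holds in curved waveguides of any dimension, and after taking the product with any complete manifold. In every dimension, finite inradius characterises polynomial decay.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main Results}
Let $X\subset\R^d$, $d\ge2$, be a non-empty open set, in general unbounded. Let $Y$ be a point, or a complete Riemannian manifold without boundary. Put $\Omega=X\times Y$ and $\Gamma=\pd X\times Y$. Our Laplacians are non-positive, and $n$ is the outward normal. The following is in force throughout.

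\begin{assumption}\label{ass}
The boundary of $X$ is uniformly Lipschitz: there are $r_0,M>0$ such that in each ball of radius $r_0$ centred on $\pd X$, the set $X$ is, after a rotation, the region above an $M$-Lipschitz graph. The functions $a,b\in L^\infty(\Gamma)$ satisfy $a,b\ge c_0>0$.
\end{assumption}

\begin{definition}[Inradius and Growth]
We say $X$ has \emph{finite inradius} if the radii of the balls contained in $X$ are bounded. We say $X$ has \emph{linear growth} if $|X\cap B(x,L)|\le CL$ for all $x\in\R^d$ and $L\ge1$. Linear growth implies finite inradius.
\end{definition}

We study the problem
\begin{equation}\label{wave}
\begin{gathered}
(\pd_t^2-\Delta)u=0\ \text{ on }\Omega,\qquad (\pd_n+a\pd_t+b)u=0\ \text{ on }\Gamma,\\
(u,\pd_tu)|_{t=0}=(u_0,u_1).
\end{gathered}
\end{equation}
The data are always taken with $u_0,u_1\in H^1(\Omega)$, $\Delta u_0\in L^2(\Omega)$ and $\pd_nu_0+au_1+bu_0=0$. We write
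\begin{gather*}
E(u,t)=\frac12\int_\Omega\big(|\nabla u|^2+|\pd_tu|^2\big)+\frac12\int_\Gamma b|u|^2,\\
\|(u_0,u_1)\|_D=\|u_0\|_{H^1}+\|\Delta u_0\|_{L^2}+\|u_1\|_{H^1}.
\end{gather*}

\begin{theorem}[Finite Inradius to Energy Decay]\label{main}
Let $d=2$. The following are equivalent.
\begin{enumerate}
\item $X$ has finite inradius.
\item There is $C>0$ such that all solutions of \eqref{wave} satisfy
\begin{equation}\label{half}
E(u,t)^{\frac12}\le Ct^{-\frac12}\|(u_0,u_1)\|_D,\qquad t>0.
\end{equation}
\item There is a function $m(t)\to0$ such that $E(u,t)^{\frac12}\le m(t)\|(u_0,u_1)\|_D$ for all solutions.
\end{enumerate}
\end{theorem}

\begin{theorem}[Higher Dimensions]\label{high}
Let $d\ge3$. If $X$ has linear growth, then \eqref{half} holds. In general, Theorem \ref{main} holds with $t^{-1/3}$ in place of $t^{-1/2}$.
\end{theorem}

Theorem \ref{main} applies to strips that bend, branch and change their width. It also applies to the plane perforated by any uniformly separated and relatively dense family of equal discs. Such domains may contain infinite straight corridors in several directions, and long finite ones in many more. Linear growth covers uniformly Lipschitz pipes of bounded, variable cross-section along any curve whose length in each ball is at most a constant times the radius.

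On smooth bounded domains, geometric control gives exponential decay \cite{blr}, and without it the decay is at least logarithmic \cite{lr}. The polynomial rates for boundary damping closest to ours all rely on a product structure along the trapped rays. Phung \cite{phu} treated bounded cylinders and Nishiyama \cite{nis} partially rectangular domains. Royer \cite{roy} studied the local energy in straight infinite waveguides. Wang found the sharp rate $t^{-1/2}$ in cylinders \cite{wan1}, and then on $X\times Y$ when $X$ is compact, smooth and geometrically controlled by the damping \cite{wan2}. The last paper is our starting point. Here $X$ itself may carry the trapped rays, and there are no variables to separate. We know of no earlier necessary and sufficient condition for polynomial decay by boundary damping in such a class of domains.

For bounded interior damping, the rate $t^{-1/2}$ follows from observability of the Schr\"odinger equation \cite{al}. See \cite{bj,wun,gk} for that problem on $\R^d$. The argument of \cite{al} does not apply to \eqref{wave}, because a boundary acts through sources which are not in $L^2$.

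\begin{remark}
\begin{enumerate}[wide]
\item The exponent $1/2$ cannot be increased, since it is attained on a straight strip. See Proposition \ref{sharp}.
\item We have not determined the best exponent for general domains with $d\ge3$. Our results place it between $1/3$ and $1/2$. The key estimate, Proposition \ref{rays}, is two-dimensional.
\item As in the non-compact case of \cite{wan2}, the lower bound on $b$ serves only to keep zero out of the spectrum. Unlike \cite{wan2}, we damp the whole of $\Gamma$ and take $X$ flat.
\end{enumerate}
\end{remark}

Both theorems follow from an estimate on $X$ which involves no boundary condition. From now on, for $X$ of finite inradius, we set
\begin{equation}\label{delta}
\delta=0\ \text{ if $d=2$ or $X$ has linear growth},\qquad \delta=1\ \text{ otherwise}.
\end{equation}

\begin{theorem}[Cauchy Data to Interior Mass]\label{cauchy}
Let $X$ have finite inradius. There is $C>0$ such that for all $z\in\R$, and all $u\in H^1(X)$ with $\Delta u\in L^2(X)$ and $\pd_nu\in L^2(\pd X)$,
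\begin{equation}\label{cest}
\|u\|_{L^2(X)}\le C\|(\Delta+z)u\|_{L^2(X)}+Ck^{\frac\delta2}\big(\|\pd_nu\|_{L^2(\pd X)}+k\|u\|_{L^2(\pd X)}\big),
\end{equation}
where $k=\max(z,4)^{1/2}$.
\end{theorem}

The periodic case gives a result on compact surfaces. It includes Sinai billiards with infinite horizon.

\begin{corollary}\label{torus}
Let $X_0$ be a Lipschitz domain with non-empty boundary in a flat two-torus. Then \eqref{half} holds on $X_0\times Y$. Moreover there is $c>0$ such that every Dirichlet eigenfunction of $X_0$ satisfies $\|\pd_nu\|_{L^2(\pd X_0)}\ge c\|u\|_{L^2(X_0)}$.
\end{corollary}

The last bound is optimal on a flat cylinder. Burq and Zworski \cite{bz} bounded from below the mass of eigenfunctions in a neighbourhood of a convex obstacle. Hassell and Tao \cite{ht} obtained a larger lower bound for $\pd_nu$ in the absence of trapping.

To prove \eqref{cest} we extend $u$ by zero and follow its wave packets along straight lines. The Cauchy data become a source on $\pd X$. This source feeds about $k$ directions, so estimating them all costs a factor $k^{1/2}$. We only need to follow a packet until it meets an obstacle, however, and in the plane the long free segments overlap boundedly in $L^2$. That removes the loss. Packets which meet no obstacle for a long time disperse, and a uniqueness theorem for the Schr\"odinger equation controls them.

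Section \ref{s2} contains the estimates on free segments, and Section \ref{s3} the proof of Theorem \ref{cauchy}. Section \ref{s4} transfers it to products and tori. Section \ref{s5} derives the decay rates.

\section{Free Segments Between Obstacles}\label{s2}
In Sections \ref{s2} and \ref{s3}, $X$ has finite inradius and $\sigma$ denotes surface measure on $\pd X$. Assumption \ref{ass} gives $\sigma(B(x,2))\le C$ for all $x$, and $|X\cap B(x,1)|\ge c$ for $x\in X$. By \cite[Theorem 1.5.1.10]{gri} and a partition of unity, it also gives
\begin{equation}\label{trace}
\|\psi\|_{L^2(\pd X)}^2\le C\|\psi\|_{L^2(X)}\|\psi\|_{H^1(X)}.
\end{equation}

Write $X_s=\{x:\dist(x,X)<s\}$. Near each boundary point there is a ball of fixed radius disjoint from $X$. A dilation of $X$ only changes the constants in \eqref{cest}, so we may assume that for some $R\ge1$,
\begin{equation}\label{dense}
\text{every point of $\R^d$ is within distance $R$ of a point outside $X_4$.}
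\end{equation}
For $p\in\R^d$, $\theta\in\Sp^{d-1}$ and $j=1,2$, define the free length
\[
\ell_j(p,\theta)=\inf\{s\ge0:p+s\theta\notin X_j\}\in[0,\infty].
\]

\begin{lemma}\label{ls}
For each $K>0$ there is $C$ such that every $w\in L^2(\R^d)$ vanishing outside $X_2$ satisfies $\|w\|\le C\|\one_{|D|\ge K}w\|$.
\end{lemma}
\begin{proof}
By \eqref{dense}, the set $\omega=\R^d\setminus X_2$ has measure bounded below in every ball of radius $R+2$. For such sets the Logvinenko--Sereda theorem \cite{kov} states that $\|w_0\|\le C\|w_0\|_{L^2(\omega)}$ whenever $\hat w_0$ is supported in $\{|\xi|\le K\}$. Take $w_0=\one_{|D|<K}w$, which equals $-\one_{|D|\ge K}w$ on $\omega$.
\end{proof}

For $L>0$ and Borel $\gamma\ge0$, we integrate over the free segments of length $L$:
\[
P^j_L\gamma(p,\theta)=\one_{\{\ell_j(p,\theta)\ge L\}}\int_0^L\gamma(p+s\theta)\,ds.
\]
Without the indicator, the operator norm of $P_L^j$ would be of order $L$. The next lemma gains a factor $L^{1/2}$, with none of the logarithms of the Kakeya maximal estimate \cite{cor}. Its proof combines Lemma \ref{ls} with the velocity averaging computation of \cite{glps}. Related Fourier arguments bound free paths in the periodic Lorentz gas \cite{bgw} and underlie the high-low method \cite{gsw}.

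\begin{lemma}[Overlap of Free Segments]\label{avg}
Let $d=2$. For all $L>0$,
\[
\|P^2_L\gamma\|_{L^2(\R^2\times\Sp^1)}^2\le CL\|\gamma\|_{L^2}^2.
\]
\end{lemma}
\begin{proof}
Let $h\in L^2(\R^2\times\Sp^1)$ vanish where $\ell_2<L$, and put
\[
\nu(x)=\int_{\Sp^1}\int_0^Lh(x-s\theta,\theta)\,ds\,d\theta.
\]
By duality we must show $\|\nu\|^2\le CL\|h\|^2$. Taking the Fourier transform in $x$ and using Cauchy--Schwarz in $\theta$,
\[
|\hat\nu(\xi)|^2\le\int_{\Sp^1}\min\Big(L,\frac2{|\theta\cdot\xi|}\Big)^2d\theta\int_{\Sp^1}|\hat h(\xi,\theta)|^2d\theta\le\frac{CL}{|\xi|}\int_{\Sp^1}|\hat h(\xi,\theta)|^2d\theta.
\]
Hence $\|\one_{|D|\ge1}\nu\|^2\le CL\|h\|^2$. Since $\nu$ vanishes outside $X_2$, Lemma \ref{ls} applies.
\end{proof}

We will need to integrate all the way to the first obstacle. Summing Lemma \ref{avg} over scales near the endpoint would lose a logarithm. We avoid this by observing that the directions with a long free path form a porous set.

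\begin{lemma}[Porosity]\label{por}
Let $d=2$. There is $\beta\in(0,1)$ such that for every $p$, every arc $J\subset\Sp^1$ with $|J|\le1$, and every $L_0>0$,
\[
\frac1{|J|}\int_J\min(\ell_1(p,\theta),L_0)\,d\theta\le C|J|^{-\beta}L_0^{1-\beta}.
\]
\end{lemma}
\begin{proof}
Let $\alpha=|J|$, let $\theta_0$ be the midpoint of $J$, and fix an integer $m\ge9R$. Choose $q\notin X_4$ within distance $R$ of $p+8R\alpha^{-1}\theta_0$. Then $|q-p|\le9R/\alpha$, and the direction of $q-p$ is within angle $\alpha/4$ of $\theta_0$. A ray from $p$ whose direction is within angle $\alpha/(9R)$ of that of $q-p$ is within distance $1$ of $q$ at length $|q-p|$. These directions form a subarc of $J$ of length at least $2\alpha/m$. So if we cut $J$ into $m$ equal arcs, then $\ell_1(p,\cdot)\le m/\alpha$ on one of them.

Repeat this on the other $m-1$ arcs. After $i$ generations,
\[
|\{\theta\in J:\ell_1(p,\theta)>m^i/\alpha\}|\le(1-1/m)^i\alpha.
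\]
Define $\beta$ by $m^{-\beta}=1-1/m$. Then $|\{\theta\in J:\ell_1(p,\theta)>L\}|\le C\alpha(\alpha L)^{-\beta}$ for all $L>0$. Integrate over $0<L<L_0$.
\end{proof}

We call $\gamma^*$ a \emph{majorant} of $\gamma$ if it is Borel and $\gamma(x')\le\gamma^*(x)$ whenever $|x-x'|\le1$.

\begin{proposition}[Integrals up to the First Obstacle]\label{rays}
Let $d=2$ and let $\gamma^*$ be a majorant of $\gamma\ge0$. For all $L_0\ge1$,
\[
\int_{\R^2}\int_{\Sp^1}\Big(\int_0^{\min(\ell_1(p,\theta),L_0)}\gamma(p+s\theta)\,ds\Big)^2d\theta\,dp\le CL_0\|\gamma^*\|_{L^2}^2.
\]
\end{proposition}
\begin{proof}
We may assume that $L_0$ is a power of $2$ and $\|\gamma^*\|=1$. Below, $L$ runs over $2^{\mathbb Z}$.

1. We first bound
\[
M_L=\iint\big(P^1_L\gamma(p,\theta)\big)^2\min(\ell_1(p,-\theta),L_0)\,d\theta\,dp.
\]
For $L<1$ we use the trivial bound $M_L\le CL^2L_0$. For $L\ge1$, cut $\Sp^1$ into arcs $J$ with $1/(2L)\le|J|\le1/L$. If $\theta,\theta'\in J$, then $|s\theta-s\theta'|\le1$ for $0\le s\le L$, and so $P^1_L\gamma(p,\theta)\le P^2_L\gamma^*(p,\theta')$. Averaging in $\theta'$ and applying Lemma \ref{por} to $-J$,
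\[
\int_J(P^1_L\gamma)^2\min(\ell_1(p,-\theta),L_0)\,d\theta\le CL^\beta L_0^{1-\beta}\int_J(P^2_L\gamma^*)^2\,d\theta'.
\]
Sum over $J$, integrate in $p$ and use Lemma \ref{avg}. This gives $M_L\le CL^{1+\beta}L_0^{1-\beta}$.

2. Fix $(p,\theta)$ with $m=\min(\ell_1(p,\theta),L_0)>0$, and let $L_1$ be the largest power of $2$ not exceeding $m$. The integral over $[0,L_1]$ is $P^1_{L_1}\gamma(p,\theta)$. If $m>L_1$, then $m=\ell_1(p,\theta)<L_0$. Each $s\in(L_1,m)$ lies in $(m-2L,m-L]$ for some $L$. This $L$ satisfies $L\le m-s<L_1$, hence $L\le L_1/2$ and $m>L_1+L\ge3L$. For every $r\in[m-3L,m-2L]$ we have
\[
(m-2L,m-L]\subset[r,r+2L]\subset[0,m].
\]
Averaging in $r$, we conclude that
\begin{equation}\label{split}
\int_0^m\gamma(p+s\theta)\,ds\le\sum_{L\le L_0}\big(P^1_L\gamma+Q_L\big)(p,\theta),
\end{equation}
where, with $\ell_1=\ell_1(p,\theta)$,
\[
Q_L(p,\theta)=\one_{\{3L\le\ell_1<L_0\}}\frac1L\int_{\ell_1-3L}^{\ell_1-2L}P^1_{2L}\gamma(p+r\theta,\theta)\,dr.
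\]

3. In the last integral put $q=p+r\theta$. The segment from $p$ to $q$ lies in $X_1$, so $0\le r\le\min(\ell_1(q,-\theta),L_0)$. Cauchy--Schwarz and Fubini give $\|Q_L\|^2\le M_{2L}/L$. By Step 1,
\[
\sum_{L\le L_0}\|Q_L\|\le CL_0^{\frac12}\Big(\sum_{L<1/2}L^{\frac12}+\sum_{1/2\le L\le L_0}(L/L_0)^{\frac\beta2}\Big)\le CL_0^{\frac12}.
\]
Since $P^1_L\gamma\le P^2_L\gamma$, Lemma \ref{avg} gives $\sum_{L\le L_0}\|P^1_L\gamma\|\le CL_0^{1/2}$. Now use \eqref{split}.
\end{proof}

We now put this in the form needed for wave packets, in any dimension. For $k\ge2$ let $\Ann=\{v\in\R^d:||v|-k|\le1\}$, and let $\|\cdot\|_\Ann$ be the norm of $L^2(\R^d\times\Ann)$. For a function $S(p,v)$ set
\[
\tau(p,v)=\frac{\ell_1(p,v/|v|)}{2|v|},\qquad \T S(p,v)=\int_0^{\min(\tau(p,v),1)}|S(p+2tv,v)|\,dt.
\]

\begin{definition}
A Borel function $S$ on $\R^d\times\Ann$ is a \emph{boundary source of size $\epsilon$} if there is $\gamma\ge0$, with a majorant of $L^2$-norm at most $\epsilon$, such that
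\begin{equation}\label{source}
|S(p,v)|\le\gamma(p),\qquad\int_{\Ann\cap B}|S(p,v)|^2\,dv\le N\gamma(p)^2
\end{equation}
for all $p$, $v$ and all balls $B$ of radius $N\ge1$.
\end{definition}

Note that this class is invariant under translations in $p$.

\begin{proposition}[Sources Along Free Rays]\label{duh}
If $S$ is a boundary source of size $\epsilon$, then $\|\T S\|_\Ann\le Ck^{\delta/2}\epsilon$.
\end{proposition}
\begin{proof}
1. The maps $(p,v)\mapsto(p+2tv,v)$ preserve measure. Hence $\|\T S\|_\Ann\le\|S\|_\Ann\le(k+1)^{1/2}\epsilon$, which is the claim for $\delta=1$. For the other cases write $\theta=v/|v|$ and note that
\begin{equation}\label{arc}
\T S(p,v)\le\frac Ck\int_0^{\min(\ell_1(p,\theta),4k)}|S(p+s\theta,v)|\,ds.
\end{equation}

2. Let $d=2$. Bound $|S|$ by $\gamma$, use polar coordinates in $v$, and apply Proposition \ref{rays} with $L_0=4k$. We get $\|\T S\|_\Ann^2\le Ck\cdot k^{-2}\cdot k\epsilon^2$.

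3. Let $X$ have linear growth, and put $D(q,\theta)=\min(\ell_1(q,\theta)+\ell_1(q,-\theta),4k)$. For $q=p+s\theta$ in \eqref{arc}, the length of the interval of integration is at most $D(q,\theta)$. For fixed $q$, the parameter $s$ also ranges over an interval of length at most $D(q,\theta)$. By Cauchy--Schwarz and Fubini,
\begin{equation}\label{DD}
\|\T S\|_\Ann^2\le Ck^{-2}\iint D(q,\theta)^2|S(q,v)|^2\,dv\,dq.
\end{equation}

Fix $q$ and a power of two $L\in[1,4k]$. We claim that $\{\theta:D(q,\theta)\ge L\}$ is covered by $O(1)$ caps of radius $1/L$. We may assume $L\ge8$. By symmetry it suffices to bound the size $I$ of a $1/L$-separated family $\theta_i$ with $\ell_1(q,\theta_i)\ge L/2$. The $IL/4$ points $q+s\theta_i$, with $s\in[L/4,L/2)$ an integer, lie in $X_1$ and are $1/4$-separated. The balls of radius $2$ about them overlap boundedly, and each contains volume at least $c$ of $X$. So $IL\le C|X\cap B(q,2L)|\le CL$, as claimed.

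The corresponding $v\in\Ann$ lie in $O(1)$ balls of radius $5k/L$. Thus \eqref{source} gives
\[
\int_\Ann D^2|S|^2\,dv\le C\Big(k+\sum_{1\le L\le4k}L^2\frac kL\Big)\gamma(q)^2\le Ck^2\gamma(q)^2.
\]
Insert this in \eqref{DD}.
\end{proof}

\section{Transverse Estimates from Cauchy Data}\label{s3}
Fix an even $\chi_0\in C_c^\infty(B(0,1/2))$ with $\chi_0\ge0$ and $\int\chi_0=1$, and let $\chi=\chi_0*\chi_0$. The first lemma describes what a packet sees in its own frame: at each time there is an obstacle nearby, whose position we do not control. Deriving uniqueness from analyticity in time is a classical idea; see for instance \cite{mas}.

\begin{lemma}[Moving Obstacles]\label{local}
For any $\kappa,\eta>0$ there is $\Lambda>0$ with the following property. Let $\Psi$ be smooth and bounded on $[0,\kappa]\times\R^d$. Suppose that for each $t$, $\Psi(t,\cdot)$ vanishes on some ball of radius $3$ centred in $\overline{B(0,R)}$. Then
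\begin{multline*}
\Big|\int\Psi(0,x)\chi_0(x)\,dx\Big|\le\eta\|\langle x\rangle^{-d}\Psi\|_{L^2((0,\kappa)\times\R^d)}\\
+\Lambda\|(i\pd_t+\Delta)\Psi\|_{L^1((0,\kappa)\times B(0,\Lambda))}.
\end{multline*}
\end{lemma}
\begin{proof}
1. Suppose not. Then there are $\Psi_j$ as in the statement with $|\int\Psi_j(0)\chi_0|=1$ and $\|\langle x\rangle^{-d}\Psi_j\|\le1/\eta$, such that $s_j=(i\pd_t+\Delta)\Psi_j$ tends to zero in $L^1((0,\kappa)\times B(0,j))$. Cover $\overline{B(0,R)}$ by $N$ unit balls. At each time, $\Psi_j$ vanishes on one of them. Passing to a subsequence, we find a fixed ball $B$ and closed sets $T_j\subset[0,\kappa]$ with $|T_j|\ge\kappa/N$ and $\Psi_j=0$ on $T_j\times B$.

We may also assume that $\Psi_j$ converges weakly in $\langle x\rangle^dL^2$. The limit is a tempered solution of the free Schr\"odinger equation on $(0,\kappa)\times\R^d$. It therefore equals $e^{it\Delta}\psi$ for some $\psi\in\mathcal S'(\R^d)$.

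2. For $\phi\in C_c^\infty(\R^d)$ put $m_j(t)=\int\Psi_j(t)\phi$ and $m(t)=\langle e^{it\Delta}\psi,\phi\rangle$. We have
\[
m_j'=i\int\Psi_j\Delta\phi-i\int s_j\phi.
\]
So $m_j$ is the sum of a sequence bounded in $H^1(0,\kappa)$ and a sequence tending uniformly to zero. Since $m_j\rightharpoonup m$ in $L^2$, it follows that $m_j\to m$ uniformly on $[0,\kappa]$. Taking $\phi=\chi_0$ and $t=0$ shows that $\psi\ne0$.

3. Now let $\phi\in C_c^\infty(B)$. Then $m$ vanishes on $\limsup T_j$, a set of measure at least $\kappa/N$. Since $e^{it\Delta}$ is the Fourier multiplier $e^{-it|\xi|^2}$, the function $m$ extends holomorphically to $\operatorname{Im}t<0$ and continuously up to the real axis. Such a function vanishes identically if it vanishes on a subset of the axis of positive measure, by the uniqueness theorem of Riesz and Luzin--Privalov \cite{koo}. At $t=-i$ we learn that $e^\Delta\psi=0$ on $B$. But $e^\Delta\psi$ is real analytic, so $e^{-|\xi|^2}\hat\psi=0$ and $\psi=0$. This contradicts Step 2.
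\end{proof}

Let $u$ be as in Theorem \ref{cauchy}. As usual, $\pd_nu=g$ means that
\[
\int_X\nabla u\cdot\nabla\bar\phi+\int_X\Delta u\,\bar\phi=\int_{\pd X}g\bar\phi\,d\sigma\qquad\text{for all }\phi\in H^1(X).
\]
Let $w$ and $f$ be the extensions by zero of $u$ and $(\Delta+z)u$. Green's formula gives, on $\R^d$,
\begin{equation}\label{ext}
(\Delta+z)w=f+G,\qquad G=-g\sigma-\operatorname{div}(un\sigma).
\end{equation}
The dual of \eqref{trace} gives
\begin{equation}\label{neg}
\|g\sigma\|_{H^{-1}}\le C\|g\|_{L^2(\pd X)},\qquad\|un\sigma\|_{H^{-1}}\le C\|u\|_{L^2(\pd X)}.
\end{equation}
Set $\epsilon=\|g\|_{L^2(\pd X)}+k\|u\|_{L^2(\pd X)}$.

For an even $\phi\in C_c^\infty(B(0,1))$ and a distribution $h$, define the wave packet transform
\[
V_\phi h(p,v)=\big((e^{-iv\cdot x}h)*\phi\big)(p).
\]
It is smooth in $p$. For $h\in L^2$, Plancherel's theorem gives
\begin{equation}\label{planch}
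\int|V_\phi h(p,v)|^2dp=(2\pi)^{-d}\int|\hat h(\xi)|^2|\hat\phi(\xi-v)|^2d\xi,
\end{equation}
and hence $\|V_\phi h\|_\Ann\le C\|h\|$. Note that $V_\phi w(p,v)=0$ for $p\notin X_1$.

\begin{lemma}\label{Gsource}
$V_\phi G$ is a boundary source of size $C\epsilon$.
\end{lemma}
\begin{proof}
Suppose that $\hat\psi$ is supported in a ball $B$ with centre $v_0$ and radius $N\ge1$. Applying \eqref{trace} to $e^{-iv_0\cdot x}\psi$ gives $\|\psi\|_{L^2(\pd X)}^2\le CN\|\psi\|_{L^2(\R^d)}^2$. By duality,
\begin{equation}\label{restr}
\int_B|\widehat{q\sigma}(v)|^2dv\le CN\|q\|_{L^2(\pd X)}^2.
\end{equation}
Now
\[
V_\phi G(p,v)=\int_{\pd X}e^{-iv\cdot x}\Big(-g\phi(x-p)+u\,n\cdot\nabla\phi(x-p)-i(v\cdot n)u\phi(x-p)\Big)d\sigma(x),
\]
and $|v|\le2k$ on $\Ann$. By Cauchy--Schwarz and \eqref{restr}, both bounds in \eqref{source} hold with
\[
\gamma(p)^2=C\int_{B(p,1)}\big(|g|^2+k^2|u|^2\big)d\sigma.
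\]
Replacing $B(p,1)$ by $B(p,2)$ gives a majorant of $L^2$-norm at most $C\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cauchy}]
1. Suppose that $z\le4$. Then $|\xi|^2-z\ge c\langle\xi\rangle^2$ for $|\xi|\ge3$. By Lemma \ref{ls}, \eqref{ext} and \eqref{neg},
\[
\|w\|\le C\|\one_{|D|\ge3}w\|\le C\|f+G\|_{H^{-2}}\le C(\|f\|+\epsilon).
\]
From now on $z=k^2>4$.

2. For $\xi\notin\Ann$ we have $|k^2-|\xi|^2|\ge k+|\xi|$, and also $|k^2-|\xi|^2|\ge c\langle\xi\rangle^2/k$. By \eqref{ext} and \eqref{neg}, the part of $w$ with frequencies outside $\Ann$ has norm at most $C(\|f\|+\epsilon)$.

For $\xi\in\Ann$, the set $\Ann\cap B(\xi,2)$ contains a unit ball. Moreover $\hat\chi=\hat\chi_0^2\ge\cos^2(1)$ on $B(0,2)$. Hence \eqref{planch} controls the remaining part of $w$, and
\begin{equation}\label{shell}
\|w\|\le C_1\|V_\chi w\|_\Ann+C(\|f\|+\epsilon).
\end{equation}
Here $C_1$, like $C_2$ and $C_3$ below, depends only on $d$ and $\chi_0$.

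3. We pass to the frame of a packet. For $\phi\in\{\chi,\chi_0\}$, equation \eqref{ext} gives
\[
(\Delta_p+2iv\cdot\nabla_p+k^2-|v|^2)V_\phi w=V_\phi(f+G).
\]
Therefore the function
\[
\Psi^\phi_{p,v}(t,x)=e^{-it(k^2-|v|^2)}V_\phi w(p+x+2tv,v)
\]
satisfies
\begin{equation}\label{frame}
(i\pd_t+\Delta_x)\Psi^\phi_{p,v}=e^{-it(k^2-|v|^2)}V_\phi(f+G)(p+x+2tv,v).
\end{equation}
Let $\kappa,\eta\in(0,1)$, to be chosen. We split $\R^d\times\Ann$ according to whether $\tau\le\kappa$ or $\tau>\kappa$.

4. Suppose that $\tau=\tau(p,v)\le\kappa$. Then $p+2\tau v\notin X_1$, so $\Psi^\chi_{p,v}(\tau,0)=0$. Integrate \eqref{frame} at $x=0$ from $0$ to $\tau$, and use $\Delta_pV_\chi=V_{\Delta\chi}$:
\[
|V_\chi w(p,v)|\le\int_0^\kappa\big(|V_{\Delta\chi}w|+|V_\chi f|\big)(p+2tv,v)\,dt+\T(V_\chi G)(p,v).
\]
Minkowski's inequality, Lemma \ref{Gsource} and Proposition \ref{duh} give
\begin{equation}\label{short}
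\|\one_{\{\tau\le\kappa\}}V_\chi w\|_\Ann\le C_2\kappa\|w\|+C\big(\|f\|+k^{\frac\delta2}\epsilon\big).
\end{equation}

5. Suppose that $\tau(p,v)>\kappa$. The function $V_{\chi_0}w(\cdot,v)$ vanishes on $B(q,3)$ for every $q\notin X_4$. By \eqref{dense}, Lemma \ref{local} applies to $\Psi^{\chi_0}_{p,v}$. Since $\chi=\chi_0*\chi_0$, we have
\[
\int\Psi^{\chi_0}_{p,v}(0,x)\chi_0(x)\,dx=V_\chi w(p,v).
\]
Put $S_x(p,v)=V_{\chi_0}G(p+x,v)$. As $\min(\tau,1)\ge\kappa$, the lemma and \eqref{frame} give
\begin{multline*}
|V_\chi w(p,v)|\le\eta\|\langle x\rangle^{-d}\Psi^{\chi_0}_{p,v}\|_{L^2((0,\kappa)\times\R^d)}\\
+\Lambda\int_{B(0,\Lambda)}\Big(\int_0^\kappa|V_{\chi_0}f(p+x+2tv,v)|\,dt+\T S_x(p,v)\Big)dx.
\end{multline*}
Take the norm in $(p,v)$. By Fubini and $\int\langle x\rangle^{-2d}dx<\infty$, the first term contributes at most $C_3\eta\|w\|$. Each $S_x$ is a boundary source of size $C\epsilon$, so Proposition \ref{duh} yields
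\begin{equation}\label{long}
\|\one_{\{\tau>\kappa\}}V_\chi w\|_\Ann\le C_3\eta\|w\|+C_{\kappa,\eta}\big(\|f\|+k^{\frac\delta2}\epsilon\big).
\end{equation}

6. Choose $\kappa$ and $\eta$ so that $C_1(C_2\kappa+C_3\eta)\le1/2$. This choice does not depend on $k$. Insert \eqref{short} and \eqref{long} in \eqref{shell}, and absorb $\|w\|/2$.
\end{proof}

The same extension gives a Poincar\'e inequality. Indeed, for $u\in H^1(X)$ we have $\nabla w=\one_X\nabla u-un\sigma$. By Lemma \ref{ls}, $\|w\|\le C\|\nabla w\|_{H^{-1}}$, and \eqref{neg} gives
\begin{equation}\label{poinc}
\|u\|_{L^2(X)}\le C\big(\|\nabla u\|_{L^2(X)}+\|u\|_{L^2(\pd X)}\big).
\end{equation}

\section{Passage to Products and Tori}\label{s4}
Estimate \eqref{cest} holds for all real $z$ and involves no boundary condition. This makes it easy to add the factor $Y$. Unlabelled norms are now those of $L^2(\Omega)$, and $\|\cdot\|_\Gamma$ is the norm of $L^2(\Gamma)$.

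\begin{proposition}[Estimate on the Product]\label{prod}
Let $X$ have finite inradius. For all $\lambda\in\R$, and all $u\in H^1(\Omega)$ with $\Delta u\in L^2(\Omega)$ and $\pd_nu\in L^2(\Gamma)$,
\begin{equation}\label{pest}
\|u\|\le C\|(\Delta+\lambda^2)u\|+C\langle\lambda\rangle^{\frac\delta2}\big(\|\pd_nu\|_\Gamma+\langle\lambda\rangle\|u\|_\Gamma\big).
\end{equation}
\end{proposition}
\begin{proof}
The spectral theorem identifies $L^2(Y)$ with a space $L^2(Z)$ on which $-\Delta_y$ is multiplication by a function $\mu\ge0$. Write $f=(\Delta+\lambda^2)u$ and $g=\pd_nu$, and denote by $u_\zeta,f_\zeta,g_\zeta$ the fibres over $\zeta\in Z$. Test the weak formulation against $\phi(x)\psi(\zeta)$, with $\phi$ in a countable dense subset of $H^1(X)$ and $\langle\mu\rangle^{1/2}\psi\in L^2(Z)$. For almost every $\zeta$ we obtain $u_\zeta\in H^1(X)$ and
\[
(\Delta_x+\lambda^2-\mu(\zeta))u_\zeta=f_\zeta,\qquad\pd_nu_\zeta=g_\zeta.
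\]
Apply Theorem \ref{cauchy} with $z=\lambda^2-\mu(\zeta)$, for which $k\le2\langle\lambda\rangle$. Then square and integrate over $Z$.
\end{proof}

\begin{lemma}\label{periodic}
Let $X_0$ be as in Corollary \ref{torus}. Then \eqref{cest}, \eqref{poinc} and \eqref{pest} hold with $X_0$ in place of $X$ and $\delta=0$.
\end{lemma}
\begin{proof}
The lift $X\subset\R^2$ of $X_0$ is uniformly Lipschitz and has finite inradius. Fix $z$ and a function $u$ on $X_0$, and lift it to $X$. Apply \eqref{cest} and \eqref{poinc} to $h\psi(hx)u(x)$, where $0\ne\psi\in C_c^\infty(\R^2)$, and let $h\to0$. Terms in which a derivative falls on $\psi(hx)$ are $O(h)$. Every other norm converges to the corresponding norm on $X_0$ or $\pd X_0$, times a common positive constant. This proves the first two estimates. The third follows as in Proposition \ref{prod}.
\end{proof}

\section{Semigroup and Decay Rates}\label{s5}
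Let $X$ have finite inradius. On $\Hc=H^1(\Omega)\oplus L^2(\Omega)$ we use the norm
\[
\|(u,v)\|_\Hc^2=\|\nabla u\|^2+\|\sqrt b\,u\|_\Gamma^2+\|v\|^2.
\]
By \eqref{trace} and \eqref{poinc}, integrated over $Y$, it is equivalent to the usual one. Define $A(u,v)=(v,\Delta u)$ on
\[
D(A)=\{(u,v)\in H^1(\Omega)\oplus H^1(\Omega):\Delta u\in L^2(\Omega),\ \pd_nu+av+bu=0\}.
\]
For $U=(u,v)\in D(A)$, Green's formula gives
\begin{equation}\label{diss}
\operatorname{Re}\langle AU,U\rangle_\Hc=-\|\sqrt a\,v\|_\Gamma^2.
\end{equation}
The Lax--Milgram theorem, applied to the form $\|\nabla u\|^2+\|u\|^2+\|\sqrt{a+b}\,u\|_\Gamma^2$, shows that $1-A$ is onto. Thus $A$ generates a contraction semigroup. It solves \eqref{wave}, with $2E(u,t)=\|e^{tA}(u_0,u_1)\|_\Hc^2$.

\begin{proposition}[Resolvent Bound]\label{res}
The spectrum of $A$ does not meet $i\R$, and $\|(A-i\lambda)^{-1}\|_{\Hc\to\Hc}\le C\langle\lambda\rangle^{2+\delta}$ for all $\lambda\in\R$.
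\end{proposition}
\begin{proof}
1. Let $U=(u,v)\in D(A)$ and $(A-i\lambda)U=F=(f_0,f_1)$, so that
\[
v=i\lambda u+f_0,\qquad \Delta u=i\lambda v+f_1.
\]
By \eqref{diss},
\begin{equation}\label{vG}
\|v\|_\Gamma^2\le C\|F\|_\Hc\|U\|_\Hc.
\end{equation}
Pairing the second equation with $u$ gives
\[
\|U\|_\Hc^2\le\|v\|^2+|\lambda|\|u\|\|v\|+C\big(\|F\|_\Hc+\|v\|_\Gamma\big)\|U\|_\Hc.
\]
Use $\|v\|\le|\lambda|\|u\|+C\|F\|_\Hc$, then \eqref{vG} and Young's inequality. We obtain
\begin{equation}\label{Uu}
\|U\|_\Hc\le C|\lambda|\|u\|+C\|F\|_\Hc.
\end{equation}
Since $\|u\|\le C\|U\|_\Hc$, there is $\lambda_0>0$ such that $\|U\|_\Hc\le C\|F\|_\Hc$ for $|\lambda|\le\lambda_0$.

2. Let $|\lambda|\ge\lambda_0$. The first equation and the boundary condition give
\[
\|\pd_nu\|_\Gamma+\langle\lambda\rangle\|u\|_\Gamma\le C\big(\|v\|_\Gamma+\|F\|_\Hc\big).
\]
Also $(\Delta+\lambda^2)u=f_1+i\lambda f_0$ has norm at most $C\langle\lambda\rangle\|F\|_\Hc$. Combining \eqref{pest}, \eqref{vG} and \eqref{Uu},
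\[
\|U\|_\Hc\le C\langle\lambda\rangle^2\|F\|_\Hc+C\langle\lambda\rangle^{1+\frac\delta2}\|F\|_\Hc^{\frac12}\|U\|_\Hc^{\frac12}.
\]
Hence $\|U\|_\Hc\le C\langle\lambda\rangle^{2+\delta}\|F\|_\Hc$, now for all real $\lambda$.

3. So no $i\lambda$ is an approximate eigenvalue. The open right half-plane lies in the resolvent set, so a spectral point on $i\R$ would lie on the boundary of the spectrum. Every such point is an approximate eigenvalue, and the proposition follows.
\end{proof}

We use the following result, \cite[Theorem 2.4]{bt}.

\begin{theorem}[Borichev--Tomilov]\label{btt}
Let $A$ generate a bounded $C_0$-semigroup on a Hilbert space, with no spectrum on $i\R$, and let $\alpha>0$. Then $\|(A-i\lambda)^{-1}\|=O(|\lambda|^\alpha)$ as $|\lambda|\to\infty$ if and only if $\|e^{tA}A^{-1}\|=O(t^{-1/\alpha})$ as $t\to\infty$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{high}]
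1. If $X$ has finite inradius, Proposition \ref{res} and Theorem \ref{btt} give
\[
E(u,t)^{\frac12}\le Ct^{-\frac1{2+\delta}}\|A(u_0,u_1)\|_\Hc\le Ct^{-\frac1{2+\delta}}\|(u_0,u_1)\|_D.
\]
In view of \eqref{delta}, these are the stated rates. Clearly (2) implies (3).

2. Suppose that $X$ contains balls $B(x_j,j)$ for all $j$. Fix non-zero $\phi\in C_c^\infty(B(0,1))$ and $\psi\in C_c^\infty(Y)$, and take the data $u_0=0$, $u_1=\phi(x-x_j)\psi(y)$. Their $D$-norm and energy do not depend on $j$. By finite speed of propagation, the free wave on $\R^d\times Y$ with these data solves \eqref{wave} for $0\le t<j-1$. Its energy is constant during that time, so (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
The proof of Proposition \ref{res} uses only \eqref{trace}, \eqref{poinc} and \eqref{pest}. By Lemma \ref{periodic} it applies to $X_0\times Y$ with $\delta=0$, which gives \eqref{half}. For a Dirichlet eigenfunction, let $z$ in \eqref{cest} be its eigenvalue. Then only the term $\|\pd_nu\|_{L^2(\pd X_0)}$ remains on the right. If $\pd_nu\notin L^2$ there is nothing to prove.
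\end{proof}

Finally we record that the exponent is optimal. The construction is the one in \cite{wan2}, made explicit for a strip.

\begin{proposition}\label{sharp}
Let $X=(0,1)\times\R$, let $Y$ be a point, and let $a=b=1$. Then \eqref{half} fails if $t^{-1/2}$ is replaced by $t^{-s}$ with $s>1/2$.
\end{proposition}
\begin{proof}
Fix $0\ne\psi\in C_c^\infty(\R)$. For large $\lambda$, put
\[
u(x)=\Big(\sin\pi x_1+\frac\pi{1+i\lambda}\Big)e^{ix_2\sqrt{\lambda^2-\pi^2}}\,\psi(\lambda^{-2}x_2).
\]
Then $\pd_nu+(1+i\lambda)u=0$ on $\pd X$, and $\|(\Delta+\lambda^2)u\|\le C\lambda^{-1}\|u\|$. So $U=(u,i\lambda u)$ lies in $D(A)$, and $\|(A-i\lambda)U\|_\Hc\le C\lambda^{-2}\|U\|_\Hc$. Hence $\|(A-i\lambda)^{-1}\|\ge c\lambda^2$, and Theorem \ref{btt} excludes any larger exponent.
\end{proof}

\end{document}
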